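\documentclass{iopart}

\usepackage{amssymb}
\usepackage{bm}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Critical law of the metal-insulator transition]{Critical law of the metal-insulator transition in a multi-mode disordered waveguide at $T=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductance of a disordered multi-mode waveguide is studied at $T=0$ in the one-particle approximation and in the limit of weak scattering. For suitably correlated disorder, $m$ channels conduct perfectly although every mode is backscattered. Thinning the waveguide switches on, at a small rate $\delta$, the scattering that destroys them. The inverse localization length is proved to behave as $A\delta\ln(1/\delta)$ for $m=1$ and as $A\delta$ for $m\ge2$. This holds for any number of modes and for unequal scattering rates. The full distribution of the conductance in the critical region is obtained, and the amplitude $A$ is found in closed form for equal backscattering rates. The transition is thus continuous, with a logarithm that is fixed by symmetry.
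\end{abstract}

\pacs{71.30.+h, 72.15.Rn, 73.23.-b}

\nosections

Ever since the scaling theory of localization was put forward \cite{AALR}, it has been asked whether static disorder alone allows a thin conductor to pass from a metallic to an insulating ground state. Tarasov \cite{T} proposed that it does. He attributed the metal to scattering between the open modes of a waveguide, and argued that a continuous transition occurs as the waveguide is made thinner. No critical law was derived there. Moreover, for generic disorder the Ohmic decay claimed in \cite{T} cannot persist at all lengths, since a wire with a fixed number of modes is localized. This follows from the Dorokhov--Mello--Pereyra--Kumar (DMPK) theory \cite{DMPK} and from rigorous results for strips \cite{strip}. A recent exact solution of an isotropic multi-channel model likewise shows no transition \cite{Grabsch}.

Two ways of escaping localization are relevant here. Correlated disorder may fail, in the Born approximation, to backscatter certain modes \cite{IKM}. For a single mode the inverse localization length near the edge of such a window is just half the backscattering rate. Alternatively, a closed group of states (a ``valley'') may contain $p$ right movers and $q<p$ left movers. Then $m=p-q$ channels are transmitted perfectly, however strong the scattering inside the group \cite{BJK}. This protected state is well understood \cite{TW,KSO,Bal}, and it occurs in zigzag graphene ribbons \cite{WTS}. Its destruction by inter-valley scattering has been studied numerically \cite{WTS,WWR} and, for incoherent transport, by the Boltzmann equation \cite{Takane}. To our knowledge, the law by which \emph{coherent} localization sets in has not been derived.

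In this paper we derive that law, and show that it governs a thickness-driven transition in the waveguide of reference \cite{T}. If the valleys are mixed at a rate $\delta\to0$, the inverse localization length is
\begin{equation}\label{main}
\gamma=A\,\eps\,[1+o(1)],\qquad
\eps=\left\{\begin{array}{ll}\delta\ln(1/\delta)\ ,& m=1\ ,\\ \delta\ ,& m\ge2\ ,\end{array}\right.
\end{equation}
with $0<A<\infty$. On the scale $1/\gamma$ the conductance has the distribution of an $m$-mode DMPK wire. No isotropy is assumed.

Several of our tools are borrowed. Expressing the smallest Lyapunov exponent through a quartic average over a moving frame follows Dorokhov \cite{DMPK} and Schulz-Baldes \cite{SB}. The logarithm comes from a power-law tail of Kesten's type \cite{Kesten}, and it is analogous to the marginal case of the Derrida--Hilhorst singularity of $2\times2$ matrix products \cite{DH}. There the marginal case requires tuning of the disorder. Here it will be seen to occur for \emph{every} choice of the rates.

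We consider a waveguide of width $W$ and height $H$ with hard walls. The potential has zero mean and correlator $\mathcal{QW}(x-x')\delta(\bi{r}_\perp-\bi{r}'_\perp)$. The $N$ open modes $\mu=(n_1,n_2)$ have wavenumbers given by $\kappa_\mu^2=k_F^2-(\pi n_1/W)^2-(\pi n_2/H)^2$. Write the mode components of a real solution as $\kappa_\mu^{-1/2}(\psi_\mu{\rm e}^{{\rm i}\kappa_\mu x}+\mathrm{c.c.})$. In the weak-scattering limit the amplitudes obey the standard coupled-mode equation \cite{limit}
\begin{equation}\label{model}
\dd\psi=\dd a\,\psi+\dd b\,\bar\psi\ ,\qquad a^\dagger=-a\ ,\quad b^T=b\ .
\end{equation}
All stochastic differentials are in the Stratonovich sense. Provided the frequencies $\kappa_\mu\pm\kappa_\nu$ present in the disorder are distinct, $a_{\mu\nu}$ ($\mu<\nu$) and $b_{\mu\nu}$ ($\mu\le\nu$) are independent circular complex Brownian motions. Their variances per unit length are, respectively,
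\begin{equation}\label{rates}
F_{\mu\nu}=\frac{\mathcal Qc_{\mu\nu}\widetilde{\mathcal W}(\kappa_\mu-\kappa_\nu)}{4WH\kappa_\mu\kappa_\nu}\ ,\qquad
B_{\mu\nu}=\frac{\mathcal Qc_{\mu\nu}\widetilde{\mathcal W}(\kappa_\mu+\kappa_\nu)}{4WH\kappa_\mu\kappa_\nu}\ .
\end{equation}
Here $c_{\mu\nu}=1$, $3/2$ or $9/4$ according as the modes share no, one or two transverse indices. The diagonal of $a$ only rotates the phases of the modes. It can be removed without changing the law of the remaining noise, so we set it to zero. Equation (\ref{model}) is our model, and all that follows is proved for it.

Let the modes be divided into sets $\sP$ and $\sQ$ of sizes $p>q\ge1$. Forward scattering inside each set and backscattering between the sets \emph{conserve} the valley. We assume that $B_{\mu\nu}>0$ for all $\mu\in\sP$, $\nu\in\sQ$, while the conserving forward rates are arbitrary. The remaining processes \emph{mix} the valleys. Their rates are $\delta B'_{\mu\nu}$ inside the sets and $\delta F'_{\mu\nu}$ between them, where $B'$ and $F'$ do not all vanish. Below, $C$ and $c$ are positive constants independent of $\delta$, of the length $L$ and of initial data. Matrix norms are Hilbert--Schmidt norms.

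We begin with the scattering problem. If the wire is terminated by a symmetric contraction $R_0$, its reflection and transmission matrices satisfy
\begin{equation}\label{ric}
\fl \dd R=\dd a\,R+R\,\dd a^T+\dd b-R\,\dd b^\dagger R\ ,\qquad \dd t^R=(\dd a-R\,\dd b^\dagger)\,t^R\ ,\qquad t^R_0=1\ .
\end{equation}
The open wire has $R_0=0$, and we call its matrices $r$ and $t$. Its reflection matrix from the other end obeys $\dd r'=-t^T\dd b^\dagger t$, $r'_0=0$. The conductance is $g=\|t\|^2$, and $\gamma=-\lim_{L\to\infty}(2L)^{-1}\ln g$ is the smallest non-negative Lyapunov exponent. Differentiation verifies the composition laws
\begin{equation}\label{comp}
t^R=t\,(1-R_0r')^{-1}\ ,\qquad R-\widetilde R=t^R\,(R_0-\widetilde R_0)\,(t^{\widetilde R})^T\ .
\end{equation}

The multiple-reflection factor in (\ref{comp}) is bounded in probability, uniformly in $L$, $\delta$ and $R_0$:
\begin{equation}\label{res}
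\av{\|(1-R_0r')^{-1}\|^{1/2}}\le C\ .
\end{equation}
This is Kolmogorov's argument for conjugate functions. Since $b$ is circular, $r'$ is a martingale whose entries have zero covariations with one another. Its holomorphic functions are therefore local martingales. For a unit vector $e$, the function $f=e^\dagger(1-R_0r')^{-1}e$ starts at $1$ and has positive real part. Hence $\av{|f|^{1/2}}\le\sqrt2\,\langle\mathrm{Re}\sqrt f\rangle\le\sqrt2$, and polarization gives (\ref{res}).

The waveguide can now be reduced \emph{exactly} to an $m$-mode wire. Consider the compact manifold of pairs $X=(S,u)$, where $S$ is symmetric, $u$ is $N\times m$, $u^\dagger u=1$ and $SS^\dagger+uu^\dagger=1$. Let $X$ evolve by
\begin{equation}\label{frame}
\fl\eqalign{
\dd S=\dd a\,S+S\,\dd a^T+\dd b-S\,\dd b^\dagger S-u\,\dd\beta\,u^T\ ,\\
\dd u=(\dd a-S\,\dd b^\dagger)\,u\ ,\qquad \dd\beta=u^\dagger\dd b\,\bar u\ .}
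\end{equation}
Using $S^\dagger u=0$, one checks that the constraints are preserved. Substitution shows that $R=S+u\zeta u^T$ and $\chi=u\chi'$ solve the equations (\ref{ric}) for $R$ and for a column of $t^R$, provided that
\begin{equation}\label{red}
\dd\zeta=\dd\beta-\zeta\,\dd\beta^\dagger\zeta\ ,\qquad \dd\chi'=-\zeta\,\dd\beta^\dagger\chi'\ .
\end{equation}
Moreover, $1-RR^\dagger=u(1-\zeta\zeta^\dagger)u^\dagger$. Thus $\beta$ is the backscattering noise of an effective $m$-mode wire. By circularity it has no Stratonovich correction, and its entries have zero covariations with one another. Its Hermitian covariance is determined by the variance rates of $e^\dagger\beta\bar e$ for unit $e\in\mathbb C^m$,
\begin{equation}\label{Gamma}
\Gamma(X,e)=\sum_\mu B_{\mu\mu}|(ue)_\mu|^4+4\sum_{\mu<\nu}B_{\mu\nu}|(ue)_\mu|^2|(ue)_\nu|^2\ .
\end{equation}

To express $\gamma$ through $\Gamma$, take $R_0=1$ and any column $\chi$ of $t^R$. Choose a real $u_0$ with first column $\chi_0$, and put $S_0=1-u_0u_0^T$, $\zeta_0=1$. Apply the same reduction to (\ref{red}), with a single unit vector $e$ in place of $u$. Then $\chi=ue\chi''$, where $\dd e=-S'\dd\beta^\dagger e$ with a contraction $S'$. The scalar $\chi''$ obeys the one-mode version of (\ref{red}) with $|\zeta|=1$. It\^o's formula gives
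\begin{equation}\label{lyap}
\ln|\chi_L|=-\frac12\int_0^L\Gamma(X_x,e_x)\,\dd x+\mbox{a martingale of variance }O(L)\ .
\end{equation}
By (\ref{comp}) and (\ref{res}), the maximum of $L^{-1}\ln|\chi_L|$ over the $N$ columns tends to $-\gamma$ in probability. Everything is thereby reduced to the integral of $\Gamma$.

To estimate it, split the matrices into $\sP$ and $\sQ$ blocks,
\[
S=\left(\begin{array}{cc}S_\sP&\rho\\ \rho^T&y\end{array}\right),\qquad
u=\left(\begin{array}{c}u_\sP\\ w\end{array}\right),\qquad
b=\left(\begin{array}{cc}b_\sP&b_0\\ b_0^T&b_\sQ\end{array}\right),
\]
and put $z=(y,w)$, $D=\|y\|^2+\|w\|^2$. The constraints give $\|S_\sP\|^2=D+\|w\|^2$ and $\rho\rho^\dagger+u_\sP u_\sP^\dagger=1-S_\sP S_\sP^\dagger$. So the $p\times p$ matrix $(\rho,u_\sP)$ lies within $O(D)$ of a nearest unitary matrix $\Xi(X)$. The set $\mathcal M=\{D=0\}\cong U(p)$ is invariant at $\delta=0$.

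Linearizing (\ref{frame}) about $\mathcal M$ gives equations for $\hat\Xi=(\hat\rho,\hat u)\in U(p)$ and $\hat z=(\hat y,\hat w)$:
\begin{equation}\label{lin}
\fl\eqalign{
\dd\hat\rho=\dd a_\sP\hat\rho+\hat\rho\,\dd a_\sQ^T+\dd b_0-\hat\rho\,\dd b_0^\dagger\hat\rho\ ,\qquad
\dd\hat u=(\dd a_\sP-\hat\rho\,\dd b_0^\dagger)\,\hat u\ ,\\
\dd\hat y=\dd G\,\hat y+\hat y\,\dd G^T+\sqrt\delta\,\dd\sigma_y\ ,\qquad
\dd\hat w=\dd G\,\hat w-\hat y\,\dd b_0^\dagger\hat u+\sqrt\delta\,\dd\sigma_w\ .}
\end{equation}
Here $\dd G=\dd a_\sQ-\hat\rho^T\dd\bar b_0$, and the mixing noise enters only through the sources
\begin{equation}\label{src}
\eqalign{
\sqrt\delta\,\dd\sigma_y=\dd b_\sQ-\hat\rho^T\dd\bar b_\sP\hat\rho+\dd a_{\sQ\sP}\hat\rho+(\dd a_{\sQ\sP}\hat\rho)^T\ ,\\
\sqrt\delta\,\dd\sigma_w=(\dd a_{\sQ\sP}-\hat\rho^T\dd\bar b_\sP)\,\hat u\ .}
\end{equation}
The omitted coefficients are $O(D+\delta)$ in the first line of (\ref{lin}) and $O((D+\delta)^{3/2})$ in the second. The omitted It\^o corrections are $O(D+\delta)$, because the conserving vector fields are tangent to $\mathcal M$. Start (\ref{lin}) from $\Xi(X_0)$ and $z_0$. The Burkholder and Gronwall inequalities then give, in every $L^k$ norm and for $x$ up to any fixed length $l$,
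\begin{equation}\label{approx}
\fl z_x,\ \hat z_x=O\big((D_0+\delta)^{1/2}\big)\ ,\qquad z_x-\hat z_x,\ \ \Xi(X_x)-\hat\Xi_x=O(D_0+\delta)\ .
\end{equation}
We write $\hat z=z^{\rm h}+\sqrt\delta\,z^{\rm s}$, where $z^{\rm h}$ solves the equations without sources. Given the conserving noise, $z^{\rm s}$ is a centred Gaussian. From (\ref{Gamma}),
\begin{equation}\label{Gexp}
\Gamma=\Gamma_2(\Xi,w,e)+\delta\,\Gamma_0(\Xi,e)+O\big((D+\delta)^{3/2}\big)\ .
\end{equation}
The term $\Gamma_2$ comes from the $\sP\sQ$ pairs. It is a Hermitian form in $w$, with $\Gamma_2\ge c|we|^2$. The term $\Gamma_0$ comes from the $\sP\sP$ pairs.

The behaviour of $z^{\rm h}$ is governed by the matrix $\Theta$ defined by $\dd\Theta=\dd G\,\Theta$, $\Theta_0=1$. In particular, $y^{\rm h}=\Theta y_0\Theta^T$. At $\delta=0$, equation (\ref{model}) is complex linear in $(\psi_\sP,\bar\psi_\sQ)$ and conserves the form $J=\mathrm{diag}(1_p,-1_q)$. The directions of $b_0$ generate the Lie algebra of $SU(p,q)$. This group acts on the null $q$-planes $n=\{(\hat\rho\eta,\eta):\eta\in\mathbb C^q\}$, and $\Theta$ is the inverse transpose of the induced map $\eta_0\mapsto\eta_x$.

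The group acts transitively on the matrices $\hat\Xi$, and also on the pairs $(\hat\rho,[\xi])$, where $[\xi]$ is a complex line in $\mathbb C^q$. Its maximal compact subgroup already does so. We use two standard facts \cite{hypo}. A sum of squares of bracket-generating fields on a compact connected manifold, with or without zero-order terms in the fields, has a smooth and strictly positive heat kernel. Also, the transfer matrix at any $x>0$ lies in any given open subset of the group with positive probability.

It follows that $\hat\Xi$ relaxes exponentially to a unique stationary law $\varpi$ of full support. It also follows that the operator
\begin{equation}\label{twist}
f\ \mapsto\ \av{|\Theta_x\xi|^s\,f(\hat\rho_x,[\Theta_x\xi])}\ ,\qquad |\xi|=1\ ,
\end{equation}
has a simple leading eigenvalue ${\rm e}^{\Lambda(s)x}$, a smooth positive eigenfunction and a spectral gap. The function $\Lambda$ is convex and analytic, and $\av{\|\Theta_x\|^s}\le C_s{\rm e}^{\Lambda(s)x}$ for $s>0$. The key property is that, whatever the rates,
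\begin{equation}\label{Lambda}
\fl \Lambda(2m+2)=0\ ,\qquad \Lambda(s)<0\quad(0<s<2m+2)\ ,\qquad \lambda\equiv\Lambda'(2m+2)>0\ .
\end{equation}

To prove this, regard $\xi$ as a linear functional on $n$, with kernel $n_1$. Then $|\Theta\xi|$ is the reciprocal of the stretching factor of the line $n/n_1$. For fixed $n_1$, these lines form the sphere $S^{2m+1}$ of null lines in $n_1^\perp/n_1$, a space of signature $(m+1,1)$. An element of $U(m+1,1)$ acts on that sphere with Jacobian equal to the stretching factor raised to the power $-(2m+2)$; this is the Poisson kernel of the complex ball. So the mean of $|\Theta\xi|^{2m+2}$ over uniformly distributed initial data equals $1$ in \emph{every} realization. Hence $\Lambda(2m+2)=0=\Lambda(0)$. For large $s$ we have $\Lambda(s)>0$, since $|\Theta_1\xi|\ge2$ with a probability bounded from below. Convexity and analyticity give the rest of (\ref{Lambda}).

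As a first consequence we recover the known metallic state \cite{BJK,TW}. At $\delta=0$ the matrix $t$ is block diagonal, and $r$ has only the blocks $\rho$ and $\rho^T$. Unitarity gives $g=m+2\|t_\sQ\|^2$, and (\ref{comp}) gives $\|t_\sQ\|\le2\|\Theta\|$. Therefore
\begin{equation}\label{metal}
0\le\av{g}-m\le C{\rm e}^{\Lambda(2)L}\ ,\qquad \delta=0\ .
\end{equation}

Next we find the second moments of the linear system. The mean square of $y^{\rm h}$ is controlled by $\Lambda(4)$, which by (\ref{Lambda}) is negative for $m\ge2$ and \emph{zero} for $m=1$. Over a unit step, $w^{\rm h}$ is multiplied by $\Theta$ and receives a term of mean square at most $C\|y^{\rm h}\|^2$. Since $\Lambda(2)<0$, summation over the steps shows that $\av{\|z^{\rm h}_x\|^2}\le CD_0$ for $m=1$ and $\av{\|z^{\rm h}_x\|^2}\le C{\rm e}^{-cx}D_0$ for $m\ge2$. In the opposite direction, It\^o's formula and the positivity of the $\sP\sQ$ rates give
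\begin{equation}\label{feed}
\frac{\dd}{\dd x}\av{\|\hat w\|^2}\ge c\av{\|\hat y\|^2}-C\av{\|\hat w\|^2}\ .
\end{equation}
Let $\Phi_x(\Xi,z,e)$ be the mean of $\Gamma_2$ at distance $x$ in the absence of sources. It is a Hermitian form in $z$.

For $m\ge2$, let $j_x(\Xi,e)$ be the variance rate of $(\sigma_y,\sigma_w)$ measured with the form $\Phi_x$. It decays exponentially in $x$. The sources contribute $\delta\int_0^l\langle j_{l-x}(\hat\Xi_x,e)\rangle\dd x$ to the mean of $\Gamma_2$ at distance $l$. As $l\to\infty$, the mean of $\Gamma_2+\delta\Gamma_0$ therefore becomes $\delta[2A+o(1)]+o(1)D_0$, uniformly in the initial data, where
\begin{equation}\label{A2}
2A=\int\dd\varpi\left(\Gamma_0+\int_0^\infty j_x\,\dd x\right)\ ,\qquad m\ge2\ .
\end{equation}
This number does not depend on $e$, because (\ref{lin}) and $\varpi$ are invariant under right multiplication of $\hat u$ and $\hat w$ by $U(m)$. It is positive by (\ref{feed}), since $\sigma_y$ does not vanish identically.

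For $m=1$ there is instead a conserved form. A Hermitian form on symmetric matrices is determined by its values at $y=\xi\xi^T$, and for these $y^{\rm h}=(\Theta\xi)(\Theta\xi)^T$. So the properties of (\ref{twist}) at $s=4$ show that
\[
h(\rho,y)=\lim_{x\to\infty}\av{\|y^{\rm h}_x\|^2}
\]
exists, is smooth in $\rho$, and is conserved in the mean. They also show that the mean of any continuous field of Hermitian forms in $y$ converges uniformly to a constant multiple of $h$.

The form $h$ is positive definite. Indeed, its zero set is invariant under the diffusion and hence under the group. The stabilizer of $\rho$ contains $SL(q,\mathbb C)$, which acts irreducibly on symmetric matrices, and $h>0$ on matrices of rank one.

Now $\Phi_x(\Xi,y,w)$ differs from $\Phi_x(\Xi,y,0)$ by $O({\rm e}^{-cx}D)$. The latter form does not depend on the phase of $\hat u$. Evolving it over a further long distance, we conclude that $\Phi_x\to\alpha h$ uniformly, with a constant $\alpha$. Inequality (\ref{feed}) excludes $\alpha=0$. Let $j(\Xi)$ be the variance rate of $\sigma_y$ measured with $h$. Then
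\begin{equation}\label{inj}
\av{h(\hat\rho_l,\hat y_l)}=h+\delta\,[\,\bar\jmath\,l+O(1)]\ ,\qquad \bar\jmath=\int j\,\dd\varpi>0\ .
\end{equation}
The amplitude in (\ref{main}) will turn out to be
\begin{equation}\label{A1}
A=\alpha\bar\jmath/8\lambda\ ,\qquad m=1\ .
\end{equation}

We need one more property of $h_l=h(\hat\rho_l,y^{\rm h}_l)$. The ratio $h_l/h$ has mean $1$ and is at most $C\|\Theta_l\|^4$. Jensen's inequality with this ratio as the weight gives, for $0<\eta<1$,
\[
-\Lambda(4-4\eta)\,l-C_\eta\le\eta\av{(h_l/h)\ln(h_l/h)}\le\Lambda(4+4\eta)\,l+C_\eta\ .
\]
Hence, uniformly in the initial data,
\begin{equation}\label{ent}
\av{h_l\ln(h_l/h)}=[4\lambda l+o(l)]\,h\ ,\qquad l\to\infty\ .
\end{equation}
By Jensen's inequality again, $\langle h_l^{5/4}\rangle\ge2h^{5/4}$ for large $l$. From now on $h(X)$ means $h$ evaluated at $\Xi(X)$ and $y$.

The linear theory applies only near $\mathcal M$, so we must show that the true process returns there from any point. The real subspace $E=\{\psi:\psi=S\bar\psi\}$ has dimension $2q$ and is carried along by (\ref{model}). It determines $S$, and hence $D=q-\|\rho\|^2$, continuously. If $E$ is a null plane $n$, then $D=0$. We claim that for every real subspace $E$ of dimension $2q$ there is a null $q$-plane $n'$ whose $J$-orthogonal complement meets $E$ only at zero.

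The proof is by induction on $q$. Take $f_1,f_2\in E$ independent over the reals. The Hermitian form $Y\mapsto\mathrm{Im}[(Y^\dagger Jf_1)\overline{(Y^\dagger Jf_2)}]$ is non-zero and has rank at most $2<N$. It is thus not a multiple of $J$, and cannot vanish on the whole null cone. So $f\mapsto Y^\dagger Jf$ maps $E$ onto $\mathbb C$ for an open set of null vectors $Y$. Those with $\mathbb CY\cap E\ne0$ form a set of dimension at most $2q+1<2N-1$, and can be avoided. Then $E\cap Y^\perp$ has dimension $2q-2$ and embeds in $Y^\perp/\mathbb CY$, which has signature $(p-1,q-1)$. This completes the induction.

Choose a null plane $n$ dual to $n'$. The group element that acts as ${\rm e}^{s}$ on $n$, as ${\rm e}^{-s}$ on $n'$ and trivially on their complement carries $E$ towards $n$ as $s\to\infty$. So at $\delta=0$ the process reaches any neighbourhood of $\mathcal M$, at any prescribed distance $l>0$, with positive probability. By compactness and continuity, this probability is bounded from below uniformly in $X_0$ and in small $\delta$.

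We can now bound the large excursions. Put $\vartheta=1$ for $m=1$ and $\vartheta=5/4$ for $m\ge2$, so that $\delta^\vartheta=o(\eps)$ in both cases. Let $P_lf(X)$ denote the mean of $f(X_l)$ given $X_0=X$. Define
\[
\fl U=h-\eta_1h^{5/4}+\eta_1^2\|w\|^{5/2}\quad(m=1)\ ,\qquad U=\|y\|^{5/2}+\eta_1\|w\|^{5/2}\quad(m\ge2)\ .
\]
Since $\Lambda(5/2)<0$, for large $l$ we have $\av{\|w^{\rm h}_l\|^{5/2}}\le\frac12\|w\|^{5/2}+C_l\|y\|^{5/2}$. For $m\ge2$, also $\Lambda(5)<0$, so the mean of $\|y^{\rm h}\|^{5/2}$ is at least halved. For $m=1$, the mean of $h$ is conserved and that of $h^{5/4}$ is at least doubled. Fix such an $l$ and then a small $\eta_1$. Then $U\ge cD^{5/4}$, and without sources the linear system lowers the mean of $U$ by at least $cD^{5/4}$.

The sources add $O(\delta)$ to the mean of $h$, and $O(\delta^{1/2}D^{3/4}+\delta^{5/4})$ to the other terms. By (\ref{approx}), non-linearity adds $O((D+\delta)^{3/2})$. With Young's inequality we obtain, for small $D$,
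\begin{equation}\label{drift}
P_lU-U\le-cD^{5/4}+C\delta^\vartheta\ .
\end{equation}
Replace $U$ by $\min(U,\eta_2)$ with $\eta_2$ small. Where $U\le\eta_2$, inequality (\ref{drift}) remains true. Where $U>\eta_2$, its left side is at most $-c$, by the return property just proved. So (\ref{drift}) now holds everywhere. Integrating it along the wire gives
\begin{equation}\label{apriori}
\int_0^L\av{D_x^{5/4}}\dd x\le C\,[D_0+\delta^\vartheta(L+1)]\ .
\end{equation}

Two regimes concern us. In the first, $X_0\in\mathcal M$ and $\delta\to0$ with $\eps L$ fixed. In the second, $X_0$ is arbitrary, and $L\to\infty$ before $\delta\to0$. Call a random quantity \emph{negligible} if its mean modulus is $o(\eps L)$ in both regimes. The integral in (\ref{apriori}) is negligible.

So is $\int_0^L(P_lf-f)(X_x)\,\dd x$, for any fixed $l$ and any $f$ with $|f|\le C(\delta+D^{5/8})$. Indeed, up to two end terms it is the integral of $P_lf(X_x)-f(X_{x+l})$, whose values at points more than $l$ apart are orthogonal. Its mean square, end terms included, is therefore at most $C_l\int_0^{L+l}\av{\delta^2+D^{5/4}}\dd x$. This tends to zero in the first regime and is $O(L)$ in the second.

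Our central estimate is that
\begin{equation}\label{clock}
\int_0^L\Gamma(X_x,e_x)\,\dd x-2A\eps L\quad\mbox{is negligible},
\end{equation}
both for constant $e$ and for the process $e_x$ in (\ref{lyap}).

Let first $m\ge2$. By (\ref{approx}), (\ref{Gexp}) and (\ref{A2}), for every $\eta>0$ there is an $l$ such that
\[
|P_l\Gamma-2A\delta|\le\eta\,(D+\delta)+C_l(D+\delta)^{5/4}\ ,
\]
uniformly in $e$. H\"older's inequality and (\ref{apriori}) give $\int_0^L\av{D}\dd x\le C\delta L$ in both regimes. Since $\eta$ is arbitrary, (\ref{clock}) follows for constant $e$.

For the moving vector, the same argument applies to $\Gamma(X_{x+l},e_x)$. The equation for $e$ gives $\av{|e_{x+l}-e_x|^5}\le C_l\int_x^{x+l}\av{D+\delta}\dd x'$. By H\"older's inequality, replacing $e_x$ by $e_{x+l}$ then costs at most $C_l(\delta^{5/4}L)^{4/5}(\delta L)^{1/5}$, which is $o(\eps L)$.

Let now $m=1$, where $e=1$. We use the test function
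\[
f=-h\ln(h+\delta)=h\ln(1/\delta)-\Psi(h)\ ,\qquad \Psi(h)=h\ln(1+h/\delta)\ .
\]
It satisfies $|f|\le CD^{5/8}$ and $|\dd f/\dd h|\le C+|\ln h|$. In particular, it is locally H\"older continuous in $h$ with exponent $5/6$, uniformly in $\delta$. By (\ref{approx}), $P_lf$ may therefore be calculated from the linear system, with an error $O((D+\delta)^{5/4})$.

By (\ref{inj}), the first term of $f$ gains $\eps[\bar\jmath\,l+O(1)]$. The Hessian of $\Psi(h)$ with respect to $y$ is at most $C[1+\ln(1+h/\delta)]$, and $y^{\rm s}$ is conditionally centred. So the source changes the mean of $\Psi$ by at most $C_l\delta[1+\ln(1+h/\delta)]$, which is less than $\eta h+C_{l,\eta}\delta$. Finally, $0\le\Psi(h)-h\ln(h/\delta)\le\delta$. Hence (\ref{ent}) shows that without the source $\Psi$ gains $[4\lambda l+o(l)]h+O(\delta)$.

Altogether, for every $\eta>0$ there is an $l$ such that
\begin{equation}\label{balance}
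\left|\,l^{-1}(P_lf-f)-\bar\jmath\,\eps+4\lambda h\,\right|\le\eta\,(\eps+h)+C_{l,\eta}(\delta+D^{5/4})\ .
\end{equation}
Integrate this along the wire. It shows first that $\int_0^L\av h\dd x\le C\eps L$, and then, $\eta$ being arbitrary, that $\int_0^Lh\,\dd x-\bar\jmath\,\eps L/4\lambda$ is negligible. For large $l$ we also have
\[
\eqalign{
P_l\|w\|^2\le\|w\|^2/2+C_l(h+\delta+D^{5/4})\ ,\\
|P_l\Gamma-\alpha h|\le\eta D+C_l(\delta+D^{5/4})\ .}
\]
The first inequality gives $\int_0^L\av D\dd x\le C\eps L$. The second then gives (\ref{clock}), with the amplitude (\ref{A1}).

The results follow quickly. Inserting (\ref{clock}), in the second regime, into (\ref{lyap}) for each of the $N$ columns proves the critical law (\ref{main}).

In the first regime, (\ref{clock}) and polarization show that the covariance of $\beta(s/\eps)$ converges in probability to $2As$ times the identity on symmetric matrices. By the martingale central limit theorem, $\beta(s/\eps)$ converges to an isotropic complex Brownian motion. The solution $\zeta$ of (\ref{red}) then converges as well, its coefficients being smooth and bounded \cite{EK}. The limit is the DMPK process of the orthogonal class, with $m$ modes and a mean free path $\ell$ given by $(m+1)\ell=1/A\eps$.

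It remains to pass to the open wire. By (\ref{metal}) and continuity in $\delta$, for a large fixed $L_1$ and small $\delta$ the matrix $r(L_1)$ is, with high probability, close to the matrix $S_0$ of a point of $\mathcal M$. Start $X$ from that point, with $\zeta=0$. By (\ref{comp}) and (\ref{res}), $r(L)-S-u\zeta u^T$ then stays small in probability, uniformly in $L\ge L_1$. Letting $\delta\to0$ and then $L_1\to\infty$, we obtain the following result.

\emph{As $\delta\to0$ with $\gamma L>0$ fixed, the $m$ largest transmission eigenvalues converge jointly in law to those of the orthogonal $m$-mode DMPK wire with $L/\ell=(m+1)\gamma L$. The other eigenvalues tend to zero in probability.}

For $m=1$, the known one-mode solution \cite{Pap} then gives
\begin{equation}\label{scal}
\av{g}\ \to\ \int_0^\infty\frac{2\pi k\sinh\pi k}{\cosh^2\pi k}\,\exp\left[-\left(2k^2+\frac12\right)\gamma L\right]\dd k\ .
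\end{equation}
The two asymptotes that reference \cite{T} gives for a one-mode wire thus describe the critical \emph{multi-mode} wire, with the length $\xi_1$ there replaced by $2/\gamma$.

The kernels used above depend continuously on the rates. Hence all the estimates are uniform on compact sets of admissible rates, and $A$ is continuous there. The rates may therefore vary with $\delta$, as long as they have admissible limits.

The amplitude can be calculated explicitly when all the $\sP\sQ$ backscattering rates equal $B$. The other rates may remain arbitrary. In this case $\varpi$ is the Haar measure, and conserving forward scattering does not affect the norms. The matrices $\hat\rho^T\dd\bar b_0$ and $\dd b_0^\dagger\hat u$ are independent, with independent entries of variance $B\,\dd x$. The It\^o drift of $\Theta$ due to $b_0$ is $-pB\Theta/2$. It\^o's formula gives $\Lambda(s)=Bs(s-2m-2)/4$, in agreement with (\ref{Lambda}). With $\hat\Xi$ stationary it also gives
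\begin{equation}\label{iso}
\eqalign{
\frac{\dd}{\dd x}\av{\|\hat y\|^2}=-2(m-1)B\av{\|\hat y\|^2}+\delta j_y\ ,\\
\frac{\dd}{\dd x}\av{\|\hat w\|^2}=mB\av{\|\hat y\|^2-\|\hat w\|^2}+\delta j_w\ .}
\end{equation}
Let $\Sigma_\sP$ and $\Sigma_\sQ$ be the sums of $B'_{\mu\nu}$ over $\sP\times\sP$ and $\sQ\times\sQ$, and let $\Sigma_F$ be the sum of $F'_{\mu\nu}$ over $\sP\times\sQ$. Averaging (\ref{src}) over the Haar measure, we find
\[
\fl j_y=\Sigma_\sQ+\frac{2(q+1)}{p}\Sigma_F+\frac{q(q+1)}{p(p+1)}\Sigma_\sP\ ,\qquad
j_w=\frac mp\Sigma_F+\frac{qm}{p(p+1)}\Sigma_\sP\ .
\]
Furthermore, $\Gamma_2=4B|\hat we|^2$, and the mean of $\Gamma_0$ is $2\Sigma_\sP/p(p+1)$.

For $m=1$ we read off $h=\|y\|^2$, $\bar\jmath=j_y$, $\alpha=4B$ and $\lambda=B$. For $m\ge2$, the stationary solution of (\ref{iso}) gives $A=j_y/m(m-1)+2j_w/m^2+\Sigma_\sP/p(p+1)$. Both cases involve a single combination of the rates:
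\begin{equation}\label{amp}
\fl A=\left\{\begin{array}{ll}\mathcal J/2\ ,&m=1\ ,\\ \mathcal J/[m(m-1)]\ ,&m\ge2\ ,\end{array}\right.
\qquad \mathcal J=\Sigma_\sQ+2\Sigma_F+\frac{p-1}{p+1}\,\Sigma_\sP\ .
\end{equation}
The amplitude is independent of $B$. The pole of the second expression at $m=1$ is replaced by the logarithm.

We turn to the transition on thinning the waveguide. Measure wavenumbers in units of $\pi/W$, and let $k_F^2-(\pi/H_c)^2=13$ at some thickness $H_c<W/3$. Three modes are then open, with $\kappa_{1,2,3}=\sqrt{12},\,3,\,2$. Let $\widetilde{\mathcal W}(k)$ be continuous, positive exactly for $9/2<|k|<6$, and asymptotically proportional to $(6-|k|)^\theta$ at the upper edge, with $\theta>0$. A narrow peak at $k=0$ may be added, since it affects only the phases.

For $H$ slightly above $H_c$, the only non-zero rates (\ref{rates}) are $B_{13}$ and $B_{23}$. Thus $\sP=\{1,2\}$ and $\sQ=\{3\}$. Every mode is backscattered, and yet $\av g\to1$ by (\ref{metal}). Below $H_c$ the frequency $2\kappa_2$ enters the spectrum, and $\delta=B_{22}\propto(H_c-H)^\theta$. By (\ref{main}), the localization length diverges as
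\begin{equation}\label{div}
\gamma^{-1}\propto\frac{(H_c-H)^{-\theta}}{|\ln(H_c-H)|}\ ,\qquad H\uparrow H_c\ ,
\end{equation}
and the mean conductance follows (\ref{scal}). If $B_{13}=B_{23}$ at $H_c$, then (\ref{amp}) gives $\gamma\simeq(B_{22}/6)\ln(B_{13}/B_{22})$. An isolated mode would have $\gamma=B_{22}/2$. Sufficiently close to the transition, the localized channels therefore enhance the effect of the new scattering process without bound.

Similarly, take $k_F^2-(\pi/H_c)^2=17$ and the band $7/2<|k|<4\sqrt2$. Then $\sP=\{1,2,3\}$ and $\sQ=\{4\}$. The metal has $\av g\to2$, and $\gamma^{-1}\propto(H_c-H)^{-\theta}$ with no logarithm.

The origin of the logarithm can be read from (\ref{balance}). Valley mixing creates a small amplitude $y\sim\sqrt\delta$, which the localized channels usually damp but occasionally amplify. For $m=1$ the two effects balance exactly in the mean square, by (\ref{Lambda}). The amplification then continues over a distance of order $\ln(1/\delta)$, until unitarity stops it at $\|y\|\sim1$. For $m\ge2$ the damping prevails.

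Finally, the scope of these results should be stated. They concern a fixed number of modes, with the weak-scattering limit taken before $H\to H_c$. At finite disorder, higher Born orders are expected to leave a small residual $\delta$ and so to round off the transition; we have not analysed this. Nor do we claim anything about macroscopically wide samples or non-zero temperature. Within these limits, a continuous thickness-driven transition of the kind sought in \cite{T} does exist. Its metallic side is due to channel imbalance rather than to dephasing by inter-mode scattering, and its critical behaviour is given by (\ref{main}), (\ref{scal}) and (\ref{amp}).

\end{document}
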